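\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb,slashed,hyperref}
\usepackage[margin=1.2in]{geometry}
\newcommand{\g}{\mathfrak g}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\pa}{\partial}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\supp}{supp}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Static vacuum extensions for a dense set of Bartnik data]{Existence and non-uniqueness of static vacuum extensions for a dense set of Bartnik boundary data}
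\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that arbitrary Bartnik data on the two-sphere acquire asymptotically flat, static vacuum extensions after a $\C^0$-small change of the metric and a change of the mean curvature on an arbitrarily small disk. The number of inequivalent extensions can be made as large as we wish. No symmetry or smallness is assumed. If the mean curvature is at least that of a convex isometric embedding in Euclidean space, or if the metric is round, then existence holds with the mean curvature unchanged and with outer-minimizing boundary.
\end{abstract}
\maketitle

\section{Introduction}

Let $M=\R^3\setminus B$ be the complement of an open ball, and let $\Sigma=\pa M\cong S^2$. A Riemannian metric $\g$ and a positive function $f$ on $M$ form a \emph{static vacuum pair} if
\[
f\Ric_\g=\Hess_\g f\quad\mbox{and}\quad \Delta_\g f=0\qquad\mbox{in }M.
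\]
We fix $\alpha\in(0,1)$ and $q\in(\frac12,1)$, and call the pair asymptotically flat if $(\g-g_{\mathbb E},f-1)$ lies in the weighted H\"older space $\C^{2,\alpha}_{-q}(M)$. Given a metric $\gamma$ and a function $H$ on $\Sigma$, a \emph{static vacuum extension} of the Bartnik data $(\gamma,H)$ is an asymptotically flat, static vacuum pair with
\[
\g^\intercal=\gamma\quad\mbox{and}\quad H_\g=H\qquad\mbox{on }\Sigma.
\]
Here $\g^\intercal$ is the induced metric, and $H_\g$ is the divergence of the unit normal pointing into $M$. Two extensions are \emph{equivalent} if there is an isometry between them that restricts to the identity on $\Sigma$.

Minimizers for Bartnik's quasi-local mass \cite{Bartnik:1989} are static vacuum extensions \cite{Corvino,AJ}, and Bartnik conjectured that such extensions exist and are unique \cite{Bartnik:2002}. In the form studied by Anderson and Khuri \cite{AK}, the conjecture asks for exactly one extension of every pair $(\gamma,H)$ with $H>0$. Anderson \cite{Anderson:2024} showed that it does not hold in general, so the problem is to understand how large the set of extendible data is, and how many extensions such data can have.

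Miao \cite{Miao} and Anderson \cite{Anderson:2015} treated data near the Euclidean unit sphere. An and Huang treated data near star-shaped Euclidean surfaces \cite{AH22}, near generic surfaces in any static vacuum manifold \cite{AH24}, and recently near the boundary of any Euclidean domain \cite{AH26}. Alexakis, An, Ellithy, and Huang \cite{AAEH}, and Ellithy \cite{Ellithy}, covered data near every Schwarzschild sphere. Each of these theorems starts from a known solution and reaches a small $\C^{2,\alpha}\times\C^{1,\alpha}$ neighborhood of its data. The degree theory of \cite{AK} concerns a set of data whose extent is not known. Our main result applies to all data.

\begin{Theorem}\label{th:dense}
Let $\gamma$ be a smooth metric and $H$ a smooth positive function on $S^2$. Let $D\subset S^2$ be a nonempty open set, $\epsilon\in(0,1)$, and $N\ge1$. Then there exist smooth data $(\gamma',H')$ with
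\[
(1-\epsilon)\gamma<\gamma'<(1+\epsilon)\gamma,\qquad H'\ge H\ \mbox{ on }S^2,\qquad H'=H\ \mbox{ on }S^2\setminus D,
\]
such that every pair in a $\C^{2,\alpha}\times\C^{1,\alpha}$ neighborhood of $(\gamma',H')$ has at least $N$ pairwise inequivalent static vacuum extensions.

If $\gamma$ has positive Gauss curvature and $1\le p<2$, we can also arrange that $\|H'-H\|_{L^p}<\epsilon$.
\end{Theorem}

Thus the existence part of the conjecture is true up to an arbitrarily small modification of the data. The uniqueness part fails, with arbitrarily high multiplicity, on open sets that come equally close to any data. For two large classes of data, existence holds with $H$ unchanged and with an outer-minimizing boundary.

\begin{Theorem}\label{th:exact}
Let $H$ be a smooth positive function on $S^2$, and assume one of the following.
\begin{enumerate}
\item The metric $\gamma$ is smooth with positive Gauss curvature, $H\ge H_0$ where $H_0$ is the mean curvature of its isometric embedding in $\R^3$, and $m=0$.
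\item The metric $\gamma$ is round of radius $r_0$, and $m<r_0/2$ satisfies $\frac2{r_0}(1-\frac{2m}{r_0})^{1/2}<\min H$.
\end{enumerate}
Then there are smooth metrics $\gamma_j$, converging to $\gamma$ in $\C^\beta$ for every $\beta<\frac12$, such that $(\gamma_j,H)$ has a static vacuum extension in which $\Sigma$ is strictly outer-minimizing. The ADM masses of these extensions converge to $m$.
\end{Theorem}

In the second case every positive function $H$ is allowed, since $m$ may be taken close to $r_0/2$. Neither theorem asserts that the unperturbed data are extendible, and the perturbed metrics are not close to $\gamma$ in $\C^2$. We do not claim that the perturbed data bound a region of nonnegative scalar curvature, or that the boundaries in Theorem~\ref{th:dense} are outer-minimizing.

To describe the proofs, let $\cX(M)$ be the space of vector fields $Y$ that vanish on $\Sigma$ and differ from a Euclidean Killing field by an element of $\C^{3,\alpha}_{1-q}(M)$. A static vacuum pair $(\bar\g,\bar f)$ has \emph{trivial kernel} if every $\C^{2,\alpha}_{-q}$ solution of the linearized equations with zero linearized Bartnik data equals $(\cL_Y\bar\g,Y(\bar f))$ for some $Y\in\cX(M)$. By \cite[Theorem 3]{AH24}, this condition gives extensions for small changes of the data. We show that it allows the mean curvature to be \emph{raised by any amount}.

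\begin{Theorem}\label{th:raise}
Let $(\bar\g,\bar f)$ be a static vacuum pair with $(\bar\g-g_{\mathbb E},\bar f-1)\in\C^\infty_{-q}(M)$, with trivial kernel, and with Bartnik data $(\bar\gamma,\bar H)$. Let $H>\bar H$ be a smooth function on $\Sigma$. For all large $k$ there is a smooth metric $\gamma_k$ with
\[
\|\gamma_k-\bar\gamma\|_{\C^j(\Sigma)}\le C_jk^{j-1/2}\qquad\mbox{for all }j\ge0,
\]
such that every pair in a $\C^{2,\alpha}\times\C^{1,\alpha}$ neighborhood of $(\gamma_k,H)$ has a static vacuum extension. As $k\to\infty$, these extensions converge to $(\bar\g,\bar f)$ uniformly on $M$, and in $\C^{2,\alpha}_{-q}$ outside any neighborhood of $\Sigma$. The metric $\gamma_k$ is determined by $k$, $H$, and the restriction of $(\bar\g,\bar f)$ to a collar of $\Sigma$.
\end{Theorem}

No sign is imposed on $\bar H$. The proof adds to $\ln\bar f$ an oscillation of frequency $k$ and amplitude $k^{-1/2}$ that decays within distance about $1/k$ of $\Sigma$. Its energy acts like a thin shell of matter, across which the mean curvature jumps. That rapid oscillations of a vacuum metric imitate matter is an old idea for gravitational waves \cite{CB,Burnett}, developed in \cite{HL,LR}. Here it is applied to an elliptic boundary layer. In Section~\ref{se:layer} we construct the layer to arbitrary order, using the conformal formulation and geodesic gauge of \cite{AAEH}. In Section~\ref{se:correct} we correct it to an exact solution and prove Theorems~\ref{th:raise} and~\ref{th:exact}. Although the layer is large in $\C^1$, it is a small perturbation of the linearized problem in $W^{2,p}$ for $p<2$, once the gauge is chosen so that the correction to the metric vanishes on $\Sigma$.

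In Section~\ref{se:immersed} we prove Theorem~\ref{th:dense}. We apply Theorem~\ref{th:raise} to manifolds that are immersed, rather than embedded, in a Schwarzschild manifold. Most of $\Sigma$ is the wall of a cavity, on which $\bar H<0$, and the cavity is joined to the end through a thin tube. This is related to Bartnik's observation that a region can be hidden behind a small neck \cite{Bartnik:1989}. Immersed boundaries were used for other purposes in \cite{AK,AJ}. The multiplicity comes from Milnor's plane curve that bounds two different immersed disks.

\section{Conformal formulation and the boundary layer}\label{se:layer}

We write $u=\ln f$. The static vacuum equations are then $\cS(\g,u)=0$, where
\begin{equation}\label{eq:S}
\cS(\g,u)=\big(\Ric_\g-\Hess_\g u-du\otimes du,\ -\Delta_\g u-|du|_\g^2\big).
\end{equation}
For the conformal metric $g=e^{2u}\g$ they are equivalent to
\begin{equation}\label{eq:conf}
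\Ric_g=2\,du\otimes du,\qquad \Delta_gu=0,
\end{equation}
and the mean curvature of a surface transforms by $H_\g=e^u(H_g-2\nu_g(u))$; see \cite[Section 2]{AAEH}.

Let $t$ be the distance from $\Sigma$ for $\bar g=e^{2\bar u}\bar\g$, so that $\bar g=dt^2+\bar\sigma_t$ on a collar $U=\{0\le t\le t_0\}$. Let $\bar H_T$ be the $\bar\g$-mean curvature of $\{t=T\}$. This section is devoted to the following construction.

\begin{proposition}\label{pr:approx}
Let $H>\bar H$ be smooth and let $n\ge1$. For all large $k$ there is a smooth pair $(\hat\g_k,\hat u_k)$ on $M$, equal to $(\bar\g,\bar u)$ outside $U$, with the following properties.
\begin{enumerate}
\item[(i)] For all $i,j\ge0$,
\[
|\nabla^j(\hat\g_k-\bar\g)|+|\nabla^j(\hat u_k-\bar u)|\le C_{i,j}\,k^{j-1/2}(1+kt)^{-i}.
\]
\item[(ii)] $\|\cS(\hat\g_k,\hat u_k)\|_{\C^1(M)}+\|H_{\hat\g_k}-H\|_{\C^2(\Sigma)}\le k^{-n}$.
\item[(iii)] The collar $U$ is foliated by surfaces $\Sigma_T$, $0\le T\le t_0$, with $\Sigma_0=\Sigma$ and $\Sigma_T=\{t=T\}$ for $T\ge t_0/2$. With respect to $\hat\g_k$, their second fundamental forms are $O(k^{1/2})$ and their mean curvatures are at least $\min\bar H_T-O(k^{-1/2})$.
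\end{enumerate}
The construction uses only $n$, $k$, $H$, and the restriction of $(\bar\g,\bar u)$ to $U$.
\end{proposition}

\subsection{Structure equations}
Let $g=dt^2+\sigma_t$. We denote $t$-derivatives by a prime and operators of $\sigma_t$ by a slash, and we set $\cH=\frac12\tr_\sigma\sigma'$. Consider the system
\begin{subequations}\label{eq:structure}
\begin{align}
-\tfrac12\sigma''+\tfrac14\sigma'\sigma^{-1}\sigma'&=2\,\slashed du\otimes\slashed du+\big((u')^2-|\slashed du|^2\big)\sigma,\label{eq:A}\\
u''+\cH u'+\slashed\Delta u&=0.\label{eq:B}
\end{align}
\end{subequations}
The second equation is $\Delta_gu=0$. The next lemma shows that the remaining components of \eqref{eq:conf} propagate in $t$.

\begin{lemma}\label{le:structure}
Let $E=\Ric_g-2\,du\otimes du$ and $G=E-\frac12(\tr_gE)g$, and let $\mathcal A$ be the left side of \eqref{eq:A} minus the right side. Then $G^\intercal=\mathcal A-(\tr_\sigma\mathcal A)\sigma$. The $1$-form $\omega=G(\pa_t,\cdot)^\intercal$ and the function $G_{tt}$ satisfy
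\begin{align*}
\omega'+\cH\omega&=-\slashed{\Div}\,G^\intercal-2(\Delta_gu)\,\slashed du,\\
G_{tt}'+\cH G_{tt}&=-\slashed{\Div}\,\omega+\tfrac12\langle G^\intercal,\sigma'\rangle-2(\Delta_gu)\,u'.
\end{align*}
\end{lemma}

\begin{proof}
The left side of \eqref{eq:A} is the curvature form $\mathrm{Rm}(\cdot,\pa_t,\pa_t,\cdot)$. In dimension three it equals $\Ric^\intercal+(\Ric_{tt}-\frac12R)\sigma$. Hence $\mathcal A=E^\intercal+(E_{tt}-\frac12\tr_gE)\sigma$, so that $\tr_\sigma\mathcal A=E_{tt}$, and the formula for $G^\intercal$ follows. The two transport equations are the tangential and normal parts of the Bianchi identity $\Div_gG=-2(\Delta_gu)\,du$.
\end{proof}

We extend $\bar\sigma_t$ and $\bar u$ smoothly to small negative $t$. Only the range $t\ge-1/k$ will be used, and there the extended pair solves \eqref{eq:conf} up to errors smaller than any power of $1/k$.

\subsection{Profiles}
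Set $\delta=k^{-1/2}$ and $z=kt$. Choose smooth functions $\chi_1,\dots,\chi_J$ on $\Sigma$ with $\sum\chi_j^2=1$, each compactly supported in the domain of a coordinate function $y_j$. Let $\varphi_j=\Lambda^jy_j$ for a large constant $\Lambda$. For $\ell\in\mathbb Z^J$ put
\[
K_\ell=\bigcap_{\ell_j\ne0}\supp\chi_j,\qquad \xi_\ell=\sum_j\ell_j\,d\varphi_j,
\]
with $K_0=\Sigma$. Given $d$, we can take $\Lambda$ so large that $\xi_\ell$ vanishes nowhere on $K_\ell$ when $0<|\ell|\le d$, because the term with the largest index dominates.

A \emph{profile} is a finite real sum
\[
P=\sum_\ell P_\ell(x,z)\,e^{\mathrm ik\,\ell\cdot\varphi(x)}.
\]
Here each \emph{mode} $P_\ell$ is a smooth tensor on $\Sigma\times[-1,\infty)$, independent of $k$, supported in $K_\ell\times[-1,\infty)$, and rapidly decreasing in $z$ with all its derivatives. We call $\langle P\rangle:=P_0$ the \emph{mean} of $P$. Products of profiles are profiles, since $K_\ell\cap K_{\ell'}\subset K_{\ell+\ell'}$.

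Let $\eth$ multiply the $\ell$-th mode by $\mathrm i\xi_\ell$, and let $\eth^2$ multiply it by $-|\xi_\ell|^2$. Norms and traces of profiles refer to $\bar\sigma_0$. On profiles we have $\pa_t=\delta^{-2}\pa_z$, and a tangential derivative is $\delta^{-2}\eth$ plus the derivative of the modes in $x$.

We will solve a finite number of steps of a recursion. The modes that occur satisfy $|\ell|\le d$, where $d$ depends only on the number of steps. We choose $\Lambda$ for this $d$. Then $\eth^2$ is invertible on all the nonzero modes that occur.

\subsection{Construction of the layer}

\begin{proof}[Proof of Proposition~\ref{pr:approx}]
Define a positive function $\mu$ on $\Sigma$ and a profile $v^0$ by
\[
\mu=e^{-\bar u}(H-\bar H),\qquad v^0=\sum_ja_je^{-|d\varphi_j|z}\cos(k\varphi_j),\qquad a_j=\chi_j\Big(\frac{2\mu}{|d\varphi_j|}\Big)^{1/2}.
\]
Then $(\pa_z^2+\eth^2)v^0=0$, and
\begin{equation}\label{eq:energy}
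2\int_0^\infty\big\langle(\pa_zv^0)^2\big\rangle\,dz=\tfrac12\sum_ja_j^2|d\varphi_j|=\mu.
\end{equation}

\medskip\noindent\textbf{Step 1: The interior equations.}
We look for a solution of \eqref{eq:structure} of the form
\[
u=\bar u+\delta v,\qquad\sigma=\bar\sigma+\delta^2\kappa,
\]
where $v$ and $\kappa$ are formal power series in $\delta$ whose coefficients are profiles. Subtract the equations for $(\bar\sigma,\bar u)$, and expand the background in powers of $t=\delta^2z$. We have $du=d\bar u+\delta^{-1}(\pa_zv\,dt+\eth v)+O(\delta)$, while the first derivatives of $\sigma$ are $O(1)$. Multiplying \eqref{eq:B} by $\delta^3$ and \eqref{eq:A} by $-2\delta^2$ gives
\begin{subequations}
\begin{align}
(\pa_z^2+\eth^2)v&=\delta^2F_1(v,\kappa),\label{eq:v}\\
\pa_z^2\kappa&=-4\,\eth v\otimes\eth v-2\big((\pa_zv)^2-|\eth v|^2\big)\bar\sigma_0+\delta F_2(v,\kappa).\label{eq:kappa}
\end{align}
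\end{subequations}
Here $F_1$ and $F_2$ are power series in $\delta$. Their coefficients are differential polynomials in $v$ and $\kappa$ without constant term, smooth in $x$ and polynomial in $z$.

Let $b=1+\delta b_1+\delta^2b_2+\cdots$, where the $b_i$ are smooth functions on $\Sigma$ to be chosen in Step 2. We solve \eqref{eq:v} and \eqref{eq:kappa} order by order. For a nonzero mode of $v$ we take the unique rapidly decreasing solution that agrees at $z=0$ with the corresponding mode of $bv^0$. For the mean of $v$, and for every mode of $\kappa$, we integrate twice from $z=\infty$. These operations produce profiles, and the coefficients of $\delta^i$ in $v$ and $\kappa$ depend only on $b_1,\dots,b_i$.

In Steps 1 and 2, $O(\delta^j)$ denotes $\delta^j$ times a series whose $i$-th coefficient depends only on $b_1,\dots,b_i$. From \eqref{eq:v} and the trace of \eqref{eq:kappa},
\begin{equation}\label{eq:leading}
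v=bv^0+O(\delta^2),\qquad \tfrac12\pa_z\tr\kappa=2b^2\int_z^\infty(\pa_zv^0)^2\,dz+O(\delta).
\end{equation}

\medskip\noindent\textbf{Step 2: The boundary condition.}
The new boundary will be a graph $t=S(x)$. With $W=(1+|\slashed\nabla S|^2)^{1/2}$, the unit normal and mean curvature of such a graph in the metric $g$ are
\[
\nu=W^{-1}(\pa_t-\slashed\nabla S),\qquad H_g=W^{-1}(\cH-\slashed\Delta S)+(W^{-1})'-\langle\slashed\nabla S,\slashed\nabla W^{-1}\rangle_\sigma.
\]
Take $S=T+\delta^3s$, where $s$ is a series of profiles evaluated at $z=kT$. For now $T=0$. On the graph we have $z=kT+\delta s$ and $W=1+O(\delta^2)$. Therefore
\begin{align*}
H_g&=\bar\cH+\tfrac12\pa_z\tr\kappa-\delta^{-1}\eth^2s+O(\delta),\\
\nu(u)&=\bar u'+\delta^{-1}\pa_zv+s\,\pa_z^2v-\eth s\cdot\eth v+O(\delta),
\end{align*}
with the right sides evaluated at $t=T$. For the metric $\g=e^{-2u}g$ this gives
\begin{equation}\label{eq:H}
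e^{-u}H_\g=e^{-\bar u}\bar H_T-\delta^{-1}\big(\eth^2s+2\pa_zv\big)+\tfrac12\pa_z\tr\kappa-2s\,\pa_z^2v+2\,\eth s\cdot\eth v+O(\delta).
\end{equation}
At $T=0$ we require this to equal $e^{-u}H=e^{-\bar u}\bar H+\mu+O(\delta)$.

Since $\eth^2$ is invertible on nonzero modes, the nonzero modes of this equation determine, order by order, a unique series $s$ with mean zero. It satisfies $s=bs^0+O(\delta)$, where $\eth^2s^0=-2\pa_zv^0$.

It remains to satisfy the mean of the equation. We have $\langle\eth^2s\rangle=0$ and, by \eqref{eq:leading}, $\langle\pa_zv\rangle=O(\delta^2)$. Also
\begin{equation}\label{eq:cancel}
\big\langle-s^0\pa_z^2v^0+\eth s^0\cdot\eth v^0\big\rangle=\big\langle\eth\cdot(s^0\eth v^0)\big\rangle=0.
\end{equation}
By \eqref{eq:energy} and \eqref{eq:leading}, the mean of the equation is thus
\[
\mu\,(b^2-1)=O(\delta).
\]
The coefficient of $\delta^i$ on the left is $2\mu b_i$ plus terms in $b_1,\dots,b_{i-1}$. On the right it involves only $b_1,\dots,b_{i-1}$. Because $\mu>0$, we can solve successively for $b_1,b_2,\dots$.

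\medskip\noindent\textbf{Step 3: Truncation.}
Keep the terms of $v$, $\kappa$, and $s$ up to order $\delta^{n'}$. Multiply $v$ and $\kappa$ by a fixed cutoff function of $t$ that equals $1$ for $t\le t_0/4$ and $0$ for $t\ge t_0/2$. We obtain a smooth pair $(g,u)$ on $\{t\ge-1/k\}$. By Taylor's theorem and the rapid decrease of the profiles, the errors in \eqref{eq:structure} and in the boundary condition are $O(k^{j+2-n'/2})$ in $\C^j$.

The quantities $\omega$ and $G_{tt}$ of Lemma~\ref{le:structure} vanish for $t\ge t_0/2$. The function $\cH$ is bounded, and the $\C^j$ norms of $\sigma$ and $u$ are $O(k^j)$. Integrating the two transport equations therefore loses only a fixed power of $k$. So for $n'$ large, \eqref{eq:conf} holds up to an error in $\C^1$ smaller than any prescribed power of $1/k$.

Let $\zeta$ be a smooth function on $[0,\infty)$ that equals $1$ near $0$ and vanishes on $[1,\infty)$. The map
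\[
\Phi_k(x,t)=\big(x,\ t+\delta^3s(x)\zeta(kt)\big)
\]
is a diffeomorphism from $M$ onto the region above the graph. The $j$-th derivatives of $\Phi_k-\mathrm{Id}$ are $O(k^{j-3/2})$ and are supported in $\{kt\le1\}$. The pair $(\hat\g_k,\hat u_k)=\Phi_k^*(e^{-2u}g,u)$ satisfies (i), and it satisfies (ii) when $n'$ is large.

\medskip\noindent\textbf{Step 4: The foliation.}
Let $\tilde s_0(x,z)$ and $\tilde s_1(x,z)$ be the profiles of mean zero for which $\tilde s_0+\delta\tilde s_1$ cancels the nonzero modes of orders $\delta^{-1}$ and $\delta^0$ in \eqref{eq:H}, for every $z\ge0$. At $z=0$ they are the first two coefficients of $s$. Put
\[
\tilde s=\tilde s_0+\delta\tilde s_1+\zeta(z)\big(s-(\tilde s_0+\delta\tilde s_1)|_{z=0}\big),
\]
and multiply it by the cutoff of Step 3.

The graphs $t=T+\delta^3\tilde s(x,kT)$ form a foliation, because the $T$-derivative of the right side is $1+O(\delta)$. Their second fundamental forms are $O(\delta^{-1})$. The error in \eqref{eq:H} is $O(\delta)$ uniformly in $T$, by the rapid decrease of the profiles. By \eqref{eq:leading} and \eqref{eq:cancel}, on these graphs
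\[
e^{-u}H_\g=e^{-\bar u}\bar H_T+2\int_{kT}^\infty\big\langle(\pa_zv^0)^2\big\rangle\,dz+O(\delta).
\]
The integral is nonnegative, so pulling back by $\Phi_k$ gives (iii).
\end{proof}

\section{Correction to an exact solution}\label{se:correct}

In this section $(\bar\g,\bar u)$ satisfies the hypotheses of Theorem~\ref{th:raise}. A prime now denotes linearization, and a bar indicates the background.

\subsection{The Bianchi identity}
The two entries of $\cS(\g,u)$ are the components of the Ricci tensor of $\g+e^{2u}d\theta^2$ on $M\times S^1$, along $M$ and along the unit vector $e^{-u}\pa_\theta$. We regard any pair $F=(F_1,F_2)$ of a symmetric $2$-tensor and a function as a tensor on $M\times S^1$ in this way. For a vector field $Y$ on $M$, define
\begin{gather*}
\cD_{\g,u}Y=\big(\tfrac12\cL_Y\g,\ Y(u)\big),\\
B_{\g,u}(F,Y)=\int_M\Big(\langle F,\cD_{\g,u}Y\rangle-\tfrac12\tr F\,\tr\cD_{\g,u}Y\Big)e^u\,d\mathrm{vol}_\g,
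\end{gather*}
with four-dimensional traces. Thus $\cD_{\g,u}Y$ is the symmetrized gradient of $Y$ on $M\times S^1$.

\begin{lemma}[Cf.\ {\cite[Section 2]{AH24}}]\label{le:bianchi}
Let $(\g-g_{\mathbb E},u)\in\C^{2,\alpha}_{-q}(M)$. Suppose that $Y\in\cX(M)$, or that $Y\in\C^{1,\alpha}_{-1-q}(M)$ and $Y=0$ on $\Sigma$. Then $B_{\g,u}(\cS(\g,u),Y)=0$.
\end{lemma}

\begin{proof}
The integrand is $O(r^{-2-2q})$. By the Bianchi identity, the integral is the limit of the flux through $\{|x|=r\}$ of the Einstein tensor contracted with $Y$. Up to $O(r^{1-2q})$, this is the flux of the Einstein tensor linearized at the flat metric, contracted with a Euclidean Killing field (possibly zero). That vector field is divergence free on $\R^3$ for any extension of $(\g,u)$ to the interior, so its flux is zero.
\end{proof}

Differentiating at the background gives $\bar B(\bar\cS'V,Y)=0$ for all $V=(h,v)\in\C^{2,\alpha}_{-q}(M)$ and the same $Y$.

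Let $\boldsymbol\nabla$ be the connection of the Ricci-flat background on $M\times S^1$, and let $\beta=-\Div+\frac12d\tr$ be its Bianchi operator. Then $\beta\bar\cD Y=\frac12\boldsymbol\nabla^*\boldsymbol\nabla Y$. Set
\[
\cX_0=\{Y\in\cX(M):\boldsymbol\nabla^*\boldsymbol\nabla Y=0\}.
\]
For $X\in\C^{1,\alpha}_{-1-q}(M)$ vanishing on $\Sigma$, integration by parts gives
\begin{equation}\label{eq:coercive}
\bar B(\bar\cD X,X)=\tfrac12\int_M|\boldsymbol\nabla X|^2e^{\bar u}\,d\mathrm{vol}_{\bar\g},\qquad \bar B(\bar\cD X,Y)=0\quad\mbox{for }Y\in\cX_0.
\end{equation}

\subsection{A right inverse}
We use the following result of Anderson and Khuri \cite[Proposition 3.1]{AK}. The operator
\begin{equation}\label{eq:gauged}
V=(h,v)\longmapsto\big(\bar\cS'V+\bar\cD\beta(h,2v),\ \ \beta(h,2v)|_\Sigma,\ \ h^\intercal,\ \ \bar H'(h)\big)
\end{equation}
is an elliptic boundary value problem, and it is Fredholm of index zero on $\C^{2,\alpha}_{-q}(M)$. Its interior part is one half of the Lichnerowicz Laplacian applied to $(h,2v)$.

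Let $V$ be in the kernel of \eqref{eq:gauged}, and put $X=\beta(h,2v)$. Pairing the interior equation with $X$ and using \eqref{eq:coercive} gives $X=0$. Since the background has trivial kernel, $V=(\cL_Y\bar\g,Y(\bar u))$ for some $Y\in\cX(M)$, and $X=0$ means that $Y\in\cX_0$. Conversely, each $Y\in\cX_0$ gives a kernel element. This element is nonzero unless $Y=0$, because a Killing field that vanishes on $\Sigma$ is zero.

Hence $\cX_0$ has a finite basis $Y_1,\dots,Y_l$, and the cokernel of \eqref{eq:gauged} has dimension $l$. Choose smooth pairs $Z_i$, compactly supported in the interior of $M$, with $\bar B(Z_i,Y_j)=\delta_{ij}$. For $c\in\R^l$ we write $c\cdot Z=\sum c_iZ_i$.

Fix $p=4/3$ for the rest of this section. Let $\cY=\C^{0,\alpha}_{-2-q}(M)\times\C^{1,\alpha}(\Sigma)$. Let $\cY_U$ be the closed subspace of those $y=(F,\phi)$ with $\supp F\subset U$, and for such $y$ put
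\[
\|y\|_p=\|F\|_{L^p}+\|\phi\|_{W^{1-1/p,p}(\Sigma)}.
\]

\begin{lemma}\label{le:inverse}
There is a bounded linear map
\[
R:\cY\to\C^{2,\alpha}_{-q}(M)\times\C^{1,\alpha}_{-1-q}(M)\times\R^l,\qquad R(F,\phi)=(V,X,c),\quad V=(h,v),
\]
such that
\[
\bar\cS'V+\bar\cD X+c\cdot Z=F,\qquad\bar H'(h)=\phi,
\]
and such that $X$ and \emph{all} components of $h$ vanish on $\Sigma$. Moreover,
\begin{equation}\label{eq:Lp}
\|V\|_{W^{2,p}(U)}\le C\|y\|_p\qquad\mbox{for }y=(F,\phi)\in\cY_U.
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $(c\cdot Z,0,0,0)$ is in the range of \eqref{eq:gauged}. Pairing with $Y_j$ and using \eqref{eq:coercive} gives $c_j=0$. So the $Z_i$ span a complement of the range. Fix a compact domain $K$ containing $U$ and the supports of the $Z_i$. For each $(F,\phi)$ there is then a unique $(V,c)$ such that \eqref{eq:gauged} maps $V$ to $(F-c\cdot Z,0,0,\phi)$ and $V$ is $L^2(K)$-orthogonal to the kernel. We put $X=\beta(h,2v)$. The resulting map is bounded.

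Now let $y\in\cY_U$. For a large compact domain $K'\supset K$, the $L^p$ estimates of \cite{ADN} give
\[
\|V\|_{W^{2,p}(K')}\le C\big(\|y\|_p+|c|+\|V\|_{L^p(K'')}\big),
\]
where $K''$ is a slightly larger compact domain. Outside $K$ the equation for $V$ is homogeneous. The weighted estimates for operators asymptotic to the Laplacian (see \cite[Section 1]{Bartnik:1986}), together with the Schauder estimates, bound the $\C^{2,\alpha}_{-q}$ norm of $V$ outside a compact subset of the interior of $K'$ by $C\|V\|_{L^p(K'')}$.

We claim that $|c|+\|V\|_{L^p(K'')}\le C\|y\|_p$. Otherwise there is a sequence for which the left side equals $1$ and $\|y\|_p\to0$. By the two estimates above, a subsequence converges to a nonzero solution $(V,c)$ for $y=0$ that satisfies the orthogonality condition. This contradicts uniqueness, and \eqref{eq:Lp} follows.

So far only $h^\intercal$ vanishes on $\Sigma$. Choose a vector field $Y$ supported in $U$ with
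\[
Y=0,\qquad\nabla_\nu Y=-\tfrac12h(\nu,\nu)\nu-\big(h(\nu,\cdot)^\intercal\big)^\sharp\qquad\mbox{on }\Sigma.
\]
To do so we use the usual extension operator, given in boundary charts by $w\mapsto t\int w(x+ty)\varrho(y)\,dy$ for a mollifier $\varrho$. It is bounded both from $\C^{2,\alpha}(\Sigma)$ to $\C^{3,\alpha}(U)$ and from $W^{2-1/p,p}(\Sigma)$ to $W^{3,p}(U)$. Replace $V$ by $V+(\cL_Y\bar\g,Y(\bar u))$, keeping $X$ and $c$. This changes neither $\bar\cS'V$ nor $\bar H'(h)$, it preserves both estimates, and it makes $h$ vanish on $\Sigma$.
\end{proof}

\subsection{The linearization at the approximate solution}
Let $P_k$ be the linearization of $(\g,u)\mapsto(\cS(\g,u),H_\g)$ at $(\hat\g_k,\hat u_k)$ minus the linearization at $(\bar\g,\bar u)$. We let $P_k$ act on the $V$-component of $Ry$. It takes values in $\cY_U$.

\begin{lemma}\label{le:key}
There is an integer $n_0\ge3$, depending only on $\alpha$, such that for all large $k$ the operator $I+P_kR$ is invertible on $\cY$ and the norm of its inverse is at most $Ck^{n_0}$.
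\end{lemma}

\begin{proof}
Let $V=(h,v)$ with $h=0$ on $\Sigma$. The operator \eqref{eq:S} involves $u$ only through its derivatives. By Proposition~\ref{pr:approx}(i), the interior part of $P_kV$ is therefore bounded pointwise by
\[
Ck^{-1/2}(1+kt)^{-2}\big(|\nabla^2V|+k|\nabla V|+k^2|h|\big).
\]
For each $t$, the trace inequality and the vanishing of $h$ on $\Sigma$ give
\[
\|\nabla V(\cdot,t)\|_{L^p(\Sigma)}+t^{-1}\|h(\cdot,t)\|_{L^p(\Sigma)}\le C\|V\|_{W^{2,p}(U)}.
\]
The $L^p(dt)$ norm of $(1+kt)^{-1}$ is $O(k^{-1/p})$. Thus the $L^p$ norm of the interior part is at most $C(k^{-1/2}+k^{1/2-1/p})\|V\|_{W^{2,p}(U)}$.

The mean curvature is affine in the first derivatives of the metric, with coefficients that depend on the metric itself. Since $h=0$ on $\Sigma$, the boundary part of $P_kV$ is the trace of an expression $(A(\hat\g_k)-A(\bar\g))\nabla h$, with $A$ smooth. The $W^{1,p}(U)$ norm of this expression obeys the same bound. As $p=4/3$, we conclude that
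\begin{equation}\label{eq:small}
\|P_kV\|_p\le Ck^{-1/4}\|V\|_{W^{2,p}(U)}.
\end{equation}

In H\"older norms, Proposition~\ref{pr:approx}(i) gives
\[
\|P_kV\|_\cY\le C\big(k^{-1/2}\|V\|_{\C^{2,\alpha}(U)}+k^3\|V\|_{\C^2(U)}\big).
\]
By interpolation, $\|V\|_{\C^2(U)}\le k^{-4}\|V\|_{\C^{2,\alpha}(U)}+Ck^{n_1}\|V\|_{L^p(U)}$ for an integer $n_1\ge0$ depending only on $\alpha$. Put $n_0=n_1+4$, and give $\cY_U$ the norm
\[
\|y\|_*=\|y\|_\cY+k^{n_0}\|y\|_p.
\]
Lemma~\ref{le:inverse} and the preceding three inequalities show that
\[
\|P_kRy\|_*\le Ck^{-1/4}\|y\|_*\quad\mbox{on }\cY_U,\qquad\|P_kRy\|_*\le Ck^{n_0}\|y\|_\cY\quad\mbox{on }\cY.
\]
For large $k$, the operator $I+P_kR$ thus has an inverse $J_k$ on $\cY_U$ of $*$-norm at most $2$. Its inverse on $\cY$ is $I-J_kP_kR$.
\end{proof}

\subsection{Proofs of Theorems~\ref{th:raise} and~\ref{th:exact}}

\begin{proof}[Proof of Theorem~\ref{th:raise}]
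Apply Proposition~\ref{pr:approx} with $n=2n_0+6$, and set $\gamma_k=\hat\g_k^\intercal$. For $y\in\cY$ and $Ry=((h,v),X,c)$, define
\[
\mathcal F_k(y)=\big(\cS(\hat\g_k+h,\hat u_k+v)+\bar\cD X+c\cdot Z,\ \ H_{\hat\g_k+h}-H\big).
\]
Then
\[
\mathcal F_k(y)=\mathcal F_k(0)+(I+P_kR)y+Q_k(y),\qquad\|\mathcal F_k(0)\|_\cY\le Ck^{-n}.
\]
Here $Q_k(0)=0$, and Proposition~\ref{pr:approx}(i) gives, for small $y$ and $\tilde y$,
\[
\|Q_k(y)-Q_k(\tilde y)\|_\cY\le Ck^3\big(\|y\|_\cY+\|\tilde y\|_\cY\big)\|y-\tilde y\|_\cY.
\]
By Lemma~\ref{le:key}, the map $y\mapsto-(I+P_kR)^{-1}(\mathcal F_k(0)+Q_k(y))$ is a contraction of the ball of radius $k^{-n_0-4}$ when $k$ is large. Its fixed point gives a pair $(\g,u)=(\hat\g_k+h,\hat u_k+v)$ with Bartnik data $(\gamma_k,H)$ and with
\[
\cS(\g,u)=-F,\qquad F:=\bar\cD X+c\cdot Z.
\]

We show that $F=0$. Lemma~\ref{le:bianchi} gives $B_{\g,u}(F,Y)=0$ for $Y=X$ and for $Y=Y_j$. On $U$, the first derivatives of $(\g-\bar\g,u-\bar u)$ are bounded by $Ck^{-1/2}/t$. So the integrands of $B_{\g,u}(F,Y)$ and $\bar B(F,Y)$ differ by at most
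\begin{equation}\label{eq:compare}
\begin{aligned}
&Ck^{-1/2}|F|\big(|\nabla Y|+t^{-1}|Y|\big)&&\mbox{in }U,\\
&Ck^{-1/2}r^{-q}|F|\big(|\nabla Y|+r^{-1}|Y|\big)&&\mbox{outside }U.
\end{aligned}
\end{equation}
Take $Y=X$. Hardy's inequality bounds the $L^2$ norms of $X/t$ on $U$ and of $X/r$ on $M$ by $C\|\nabla X\|_{L^2}$. With \eqref{eq:coercive} we obtain, for large $k$,
\[
\|\nabla X\|_{L^2}+\|F\|_{L^2}\le C|c|.
\]
Outside a fixed compact set, the Bianchi identity for $(\g,u)$ is a homogeneous linear elliptic system for $X$. It is asymptotic to the Laplacian, uniformly in $k$. We know that $X\in\C^{1,\alpha}_{-1-q}$, and $1+q$ is not an integer. The weighted estimate used in Lemma~\ref{le:inverse} therefore yields $|F|\le C|c|\,r^{-2-q}$ near infinity.

Now take $Y=Y_j$. By \eqref{eq:coercive}, $\bar B(F,Y_j)=c_j$. Since $r^{-2-2q}$ is integrable, \eqref{eq:compare} gives $|c_j|\le Ck^{-1/2}|c|$. Hence $c=0$, and then $F=0$. So $(\g,e^u)$ is a static vacuum extension of $(\gamma_k,H)$.

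Finally, let $(\tilde\gamma,\tilde H)$ be within $k^{-n-3}$ of $(\gamma_k,H)$ in $\C^{2,\alpha}\times\C^{1,\alpha}$. Add to $\hat\g_k$ an extension of $\tilde\gamma-\gamma_k$ supported in $U$, and replace $H$ by $\tilde H$. All the estimates used in this section are preserved, so $(\tilde\gamma,\tilde H)$ also has an extension. The remaining assertions follow from Proposition~\ref{pr:approx} and the bound $\|(h,v)\|_{\C^{2,\alpha}_{-q}}\le Ck^{-n_0-4}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:exact}]
In case (2), take as background the Schwarzschild manifold of mass $m$ outside the sphere of radius $r_0$. It has trivial kernel by \cite[Theorem 2]{AAEH}, and $\bar H<H$.

In case (1), embed $\gamma$ as a convex surface in $\R^3$ \cite{Nirenberg} and dilate it by a factor $1+\eta$, $\eta>0$. Take its Euclidean exterior as background. The surface is star-shaped, so the kernel is trivial by \cite{AH22} and \cite[Theorem 5]{AH24}. Also $\bar H=H_0/(1+\eta)<H$.

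Apply Theorem~\ref{th:raise}. By interpolation, $\gamma_k\to\bar\gamma$ in $\C^\beta$ for $\beta<\frac12$. The masses converge because the metrics are scalar flat and converge in $\C^{2,\alpha}_{-q}$ on the end.

In both cases the level sets of $t$ foliate all of $M$, with mean curvature at least $c_0/(1+t)$ for some $c_0>0$ and second fundamental form $O((1+t)^{-1})$. Replace the leaves in $U$ by those of Proposition~\ref{pr:approx}(iii). The correction $h$ is $O(k^{-4})$ in $\C^{2,\alpha}_{-q}$, so for large $k$ every leaf has positive mean curvature for $\g$. The divergence theorem, applied to the unit normal of the foliation, shows that $\Sigma$ has strictly less area than any other surface enclosing it. In case (1) we finish by letting $\eta\to0$ and taking a diagonal sequence.
\end{proof}

\section{Immersed exterior regions}\label{se:immersed}

For $m<0$, let $\mathbf S_m$ be the manifold $(0,\infty)\times S^2$ with the Schwarzschild pair
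\[
\big(1-\tfrac{2m}r\big)^{-1}dr^2+r^2\gamma_{\mathbb S^2},\qquad\big(1-\tfrac{2m}r\big)^{1/2},
\]
where $\gamma_{\mathbb S^2}$ is the unit round metric. Let $\mathbf S_0$ be Euclidean space. An \emph{immersed exterior} is a manifold diffeomorphic to $M$, together with an immersion $\iota$ into $\mathbf S_m$ that maps a neighborhood of infinity diffeomorphically onto a neighborhood of infinity. Pulling back by $\iota$ gives an asymptotically flat, static vacuum pair.

Two codimension-zero immersions have \emph{the same boundary} if they induce the same cooriented immersion of the boundary. Thin collars of their boundaries are then identified. We call them \emph{congruent} if some diffeomorphism $\Phi$, equal to the identity on the boundary, satisfies $\iota_2\circ\Phi=\iota_1$.

We will prove the following proposition.

\begin{proposition}\label{pr:base}
Let $\gamma,D,\epsilon,N$ be as in Theorem~\ref{th:dense}. There exist $m\le0$, a compact set $K\subset D$, and $N$ pairwise noncongruent immersed exteriors in $\mathbf S_m$ with the same boundary and with trivial kernel, whose common Bartnik data satisfy
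\[
(1-\epsilon)\gamma<\bar\gamma<(1+\epsilon)\gamma\quad\mbox{on }S^2,\qquad\bar H<0\quad\mbox{on }S^2\setminus K.
\]
If $\gamma$ has positive Gauss curvature, then for every small $\rho>0$ we can arrange that $K$ lies in a disk of radius $\rho$ and that $\bar H\le C/\rho$, with $C$ independent of $\rho$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{th:dense}, given Proposition~\ref{pr:base}]
Let $\chi\ge0$ be smooth, supported in $D$, and equal to $1$ on $K$. Put $H'=H+(1+\max(0,\max\bar H))\chi$. Then $H'>\bar H$. If $\gamma$ has positive curvature, we take $\chi\le1$ supported in a disk of radius $2\rho$. Then $\|H'-H\|_{L^p}\le C\rho^{2/p-1}$, which is less than $\epsilon$ for small $\rho$.

Apply Theorem~\ref{th:raise} to each of the $N$ exteriors, with mean curvature $H'$. They have a common collar, so they produce the same metric $\gamma_k$. For large $k$, the metric $\gamma'=\gamma_k$ satisfies the required inequalities, and all data near $(\gamma',H')$ have $N$ extensions.

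Suppose that two of these extensions are equivalent along a sequence $k\to\infty$. The isometries are $(1+o(1))$-bi-Lipschitz maps between two of the exteriors, and they fix the boundary. A subsequence converges to a distance-preserving bijection $\Phi$ that fixes the boundary. Such a map is a smooth isometry, and it is the identity on the common collar. The maps $\iota_2\circ\Phi$ and $\iota_1$ are local isometries from a connected manifold that agree on an open set, so they are equal. This contradicts noncongruence.
\end{proof}

\subsection{Three geometric tools}
Given two immersed $3$-manifolds and an immersed arc that leaves one transversally and enters the other transversally, we can join them by a thin solid tube around the arc. The result is their boundary connected sum, and it is again immersed. The arc may cross the images of the two manifolds. We can also drill a thin tube out of an immersed manifold, along an embedded arc between two boundary components. In both cases two boundary surfaces $S$ and $S'$ are replaced by a connected sum $S\#S'$.

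The first lemma says that a small summand can be absorbed without increasing lengths much.

\begin{lemma}\label{le:absorb}
For each $\eta\in(0,1)$ there is $c(\eta)>0$ with the following property. Suppose that on a coordinate disk $\{|y|<\rho\}\subset S$ the induced metric satisfies $(1+\eta)^{-1}|dy|^2\le\sigma\le(1+\eta)|dy|^2$. Let $\lambda\le c(\eta)\rho$. Suppose that $S'$ is the image of the unit sphere under a $\lambda$-Lipschitz diffeomorphism, and that the arc starts at $y=0$ and has length at most $\lambda$. If the tube is thin enough, there is a diffeomorphism $\psi:S\to S\#S'$, equal to the identity outside a compact subset of the disk, such that the metric induced by $\psi$ is at most $(1+\eta)^4\sigma$.
\end{lemma}

\begin{proof}
Divide $\{|y|\le\lambda\}$ into a central disk and four concentric annuli, all of the same radial width. Map the central disk onto $S'$ minus a small disk, using polar coordinates on the unit sphere. Map the first three annuli onto the neck at $S'$, the tube, and the neck at $S$. Map the last annulus radially onto what remains of $\{|y|\le\lambda\}$ in $S$.

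As the radius of the tube tends to zero, the necks shrink to points with converging rescaled shapes, so the derivative on those two annuli tends to zero. On the other three pieces it is bounded by an absolute constant. After matching the radial parameters smoothly, we obtain a diffeomorphism $\psi_1:S\to S\#S'$. It is the identity on $\{|y|\ge\lambda\}$, and it is $C_0$-Lipschitz on $\{|y|\le\lambda\}$ with respect to $|dy|^2$, where $C_0>1$ is an absolute constant.

If $C_0\lambda\le\eta\rho/4$, there is a smooth function $\vartheta$ on $[0,\rho]$ with $\vartheta(s)=s/C_0$ for $s\le C_0\lambda$, with $\vartheta(s)=s$ near $\rho$, and with $\vartheta(s)\le s$ and $0<\vartheta'\le1+\eta$. Let $\psi(y)=\psi_1(\vartheta(|y|)y/|y|)$. The induced metric is at most $|dy|^2$ on $\{|y|\le C_0\lambda\}$, and at most $(1+\eta)^3|dy|^2$ on the rest of the disk.
\end{proof}

The second tool restores the lost length. It is the approximation step in the Nash--Kuiper theorem \cite{Nash,Kuiper}; see \cite[Chapter 21]{EM}, and \cite[Section 2.4.9]{Gromov} for a Riemannian target. One writes the desired increment of the metric as a finite sum of small terms $a^2dy^2$ and adds each term by a corrugation.

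\begin{lemma}[Nash, Kuiper]\label{le:NK}
Let $S$ be a two-sided embedded surface in a Riemannian $3$-manifold, with induced metric $\sigma$. Let $\sigma_+>\sigma$ be a smooth metric, and let $\chi$ be a smooth function with compact support. Then $S$ can be moved, by an arbitrarily $\C^0$-small isotopy supported in $\supp\chi$, to a smooth surface whose induced metric is as close as we wish to $\sigma+\chi^2(\sigma_+-\sigma)$ in $\C^0$.
\end{lemma}

The third tool produces multiplicity. We will use the following consequence of the uniqueness of lifts through a local diffeomorphism:
\begin{itemize}
\item[($*$)] A congruence is the identity on any connected set that is common to the two manifolds and meets the boundary.
\end{itemize}

\begin{lemma}\label{le:milnor}
There are two noncongruent immersed balls $B_1,B_2$ in $\R^3$ with the same boundary.
\end{lemma}

\begin{proof}
Milnor found an immersed plane curve that bounds two noncongruent immersed disks $D_1,D_2$; see \cite{Poenaru} and \cite[Section 3.1]{Calegari}. Place the disks in an open half-plane, and join each to the edge of the half-plane by the same immersed strip, meeting the edge orthogonally. Rotating the resulting half-disks about the edge gives the balls $B_1,B_2$.

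A congruence from $B_1$ to $B_2$ would match the preimages of the half-plane, which are the two half-disks. By ($*$) it would be the identity on the strip. It would then restrict to a congruence from $D_1$ to $D_2$.
\end{proof}

\subsection{Construction of the exteriors}

\begin{proof}[Proof of Proposition~\ref{pr:base}]
Choose $n$ with $2^n\ge N$, and let $\eta>0$ be small compared to $\epsilon$.

\medskip\noindent\textbf{Step 1: The cavity.}
By uniformization we may write $\gamma=w^2\gamma_{\mathbb S^2}$ with $w>0$. For $m<0$, let $S\subset\mathbf S_m$ be the graph $r=w(x)$. Its induced metric is
\[
\gamma+\big(1+2|m|/w\big)^{-1}dw^2,
\]
which converges to $\gamma$ as $m\to-\infty$. Its mean curvature in the direction of increasing $r$ is
\[
\tfrac2w\big(1+2|m|/w\big)^{1/2}+O(|m|^{-1/2}),
\]
which is positive for large $|m|$. Radial segments from $S$ to $r=0$ have length $O(|m|^{-1/2})$.

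Choose $n+2$ disjoint coordinate disks of a common radius, with closures in $D$, on which the hypothesis on the metric in Lemma~\ref{le:absorb} holds for all large $|m|$. Fix $\lambda$ as in that lemma. Take $|m|$ so large that the radial segments are shorter than $\lambda/2$, and take $r_1<\min(\lambda,\min w)$. Starting with the shell $\{r_1\le r\le w(x)\}$, we perform the following operations, one at the center of each disk.
\begin{enumerate}
\item Drill a radial tube from $S$ to the inner sphere $\{r=r_1\}$. The shell becomes a ball.
\item Attach a separate copy of $\{r\ge r_1\}$. The arc leaves $S$ outward, turns around, descends radially to just below $r=r_1$, and turns again to enter that copy. Its length can be kept below $\lambda$.
\item At each of the other $n$ points, attach a very small copy of $B_1$ or $B_2$, placed in a coordinate chart near that point.
\end{enumerate}
Boundary connected sum with a ball does not change the diffeomorphism type. We therefore obtain $2^n$ immersed exteriors with the same boundary. By ($*$), a congruence between two of them is the identity away from the $n$ small balls. So it restricts to a congruence on each ball, and Lemma~\ref{le:milnor} shows that the exteriors are pairwise noncongruent.

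By Lemma~\ref{le:absorb}, the common boundary can be parametrized by $S^2$ so that it coincides with $S$ outside a compact set $K_1\subset D$, and so that its induced metric $\sigma$ satisfies
\[
\sigma<(1+\tfrac\epsilon4)\gamma\quad\mbox{on }S^2,\qquad\sigma>(1-\tfrac\epsilon4)\gamma\quad\mbox{outside }K_1.
\]
Outside $K_1$ the manifold lies on the side of $S$ where $r$ is smaller. Thus the mean curvature, in our convention, is negative there.

\medskip\noindent\textbf{Step 2: Corrugation.}
Extend the immersions slightly across the boundary, so that the exteriors share a two-sided collar. Apply Lemma~\ref{le:NK} in this collar, with $\sigma_+=(1+\frac\epsilon2)\gamma$ and with a cutoff $0\le\chi\le1$ that is supported in $D$ and equals $1$ on $K_1$. The induced metric of the new surface lies strictly between $(1-\epsilon)\gamma$ and $(1+\epsilon)\gamma$. Its mean curvature is unchanged outside $\supp\chi$.

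The new surface bounds $2^n$ immersed exteriors. By ($*$), a congruence between two of them is the identity on their part of the common collar, and so it extends to a congruence of the previous ones. Hence they are still pairwise noncongruent.

\medskip\noindent\textbf{Step 3: The case of positive curvature.}
Here we replace Steps 1 and 2 by a construction in $\mathbf S_0=\R^3$ that can be rescaled. First perform operations (2) and (3) and Step 2 on the half-space $\{(y,x_3):x_3\le0\}$, inside the unit disk of its boundary. In (2) we now attach the exterior of a small Euclidean ball. This gives $2^n$ models, each equal to the half-space outside a fixed half-ball. Their common boundary is an immersion $\psi_*:\R^2\to\R^3$ with $\psi_*(y)=(y,0)$ for $|y|\ge1$, and its induced metric lies between $(1-\frac\epsilon2)|dy|^2$ and $(1+\frac\epsilon2)|dy|^2$.

By \cite{Nirenberg}, $\gamma$ is the boundary metric of a convex body $\Omega\subset\R^3$. Near a point of $D$, write $\Omega=\{x_3\le F(y)\}$ with $F(0)=0$ and $dF(0)=0$. Let $\Psi$ be a diffeomorphism of $\R^3$ that is the identity outside a compact set and equals $(y,x_3)\mapsto(y,x_3+F(y))$ near the origin. Dilate each model by a small factor $\rho'$ and compose its immersion with $\Psi$. Use the modified part of the model to replace the corresponding small half-ball of $\Omega$.

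We obtain $2^n$ immersed exteriors, which are noncongruent by the same argument as before. Their common boundary is $\pa\Omega$ outside $\{|y|\le\rho'\}$, and there the mean curvature toward the interior of $\Omega$ is negative. On $\{|y|\le\rho'\}$ the boundary is
\[
y\mapsto\Psi\big(\rho'\psi_*(y/\rho')\big).
\]
For small $\rho'$ its induced metric lies strictly between $(1-\epsilon)\gamma$ and $(1+\epsilon)\gamma$, and its mean curvature is $O(1/\rho')$. We take $\rho'=\rho/4$.

\medskip\noindent\textbf{Step 4: Trivial kernel.}
We use \cite[Theorems 5 and 7]{AH24} in the following form. In an asymptotically flat, static vacuum manifold with positive potential, let $\Sigma_t$ be a smooth foliation by connected analytic surfaces whose exterior regions are simply connected. Then the exterior of $\Sigma_t$ has trivial kernel for an open dense set of $t$.

Our exteriors are analytic, since they are locally isometric to $\mathbf S_m$. In the interior of the common collar, choose an analytic surface that is $\C^\infty$-close to the boundary, and foliate a neighborhood of it by its parallel surfaces. A finite intersection of open dense sets is dense. So there are leaves, arbitrarily $\C^\infty$-close to the original boundary, for which all $2^n$ exteriors have trivial kernel.

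We take such a leaf as the new boundary. Noncongruence persists by ($*$). The inequalities for $\bar\gamma$ and $\bar H$ persist when $K$ is taken slightly larger than the set on which the boundary was modified.
\end{proof}

\end{document}
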